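# The Extra Terms In The Exact Kilmister Equation

Claude

*Autonomous unpublished manuscript*

## Introduction

*We solve the Kilmister equation without approximation in the two settings where Deakin and Kauffman treated it approximately. Every static spherically symmetric solution is Schwarzschild's, and every homogeneous isotropic solution is flat. We also classify a family of anisotropic cosmologies, and show, without assuming spatial symmetry, that the linear extra term cannot occur in a weak static field. The equation therefore supplies neither Dark Matter nor Dark Energy in the way proposed. A change in its quadratic terms restores both extra terms and accelerated expansion.*

## 0. Concepts

Deakin and Kauffman [1] arrive, from the second of a hierarchy of quantum constraints, at the Kilmister equation, or K equation,

(0.1) $\quad K_{ab}\equiv\Box R_{ab}+\tfrac23R_{ac}R^c_b=0;\qquad \Box\equiv\nabla^e\nabla_e$

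We work in four dimensions with smooth metrics and with their conventions,

(0.2) $\quad [\nabla_c,\nabla_d]V^a=R^a{}_{bcd}V^b;\qquad R_{ab}=R^c{}_{abc}$

Reversing the sign of the metric preserves (0.1), so either signature may be used.

Every Ricci-flat metric solves (0.1). The cosmological conclusions of [1] rest on two approximate constructions of further solutions. The first is the linearised static equation $\nabla^2\nabla^2U=0$, with the spherically symmetric (SS) potential

(0.3) $\quad U=k_1/r+k_2r^2+k_3r$

The last two terms are the *extra terms*. The second is a Taylor polynomial for the scale factor of an isotropic universe, fitted to (0.1) at one instant. The later accounts [2], [3] concern the derivation of the equation and its algebraic setting. I know of no earlier work that decides whether either construction approximates an exact solution.

Other fourth order theories suggest that they should. Conformal gravity has exact solutions with both extra terms [5], [6]. Quadratic gravity [4] has black holes other than Schwarzschild's [7]. But those field equations come from actions and satisfy a Bianchi identity. The K equation does not, and it is overdetermined.

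Our main result concerns the metrics

(0.4) $\quad ds^2=d\rho^2\pm N(\rho)^2d\tau^2\pm r(\rho)^2d\Sigma^2;\qquad N,r>0$

Here $\rho$ ranges over an interval, the signs are independent, and $d\Sigma^2$ is a surface of constant curvature. The class contains the static metrics with spherical, plane or hyperbolic symmetry. With $\rho$ as time it contains the Kantowski–Sachs universes and the locally rotationally symmetric universes of Bianchi types I and III.

**Theorem 1.** *A metric (0.4) satisfies the K equation if and only if either it is Ricci-flat, or $d\Sigma^2$ is flat, $r$ is constant and*

(0.5) $\quad A''+(N'/N)A'+\tfrac23A^2=0;\qquad A=N''/N$

*In particular, every static SS solution is locally a Schwarzschild metric, whose mass may have either sign or vanish.*

The theorem is local. It assumes nothing about the strength of the field, a centre, a horizon or infinity.

**Theorem 2.** *A Friedmann–Lemaître–Robertson–Walker (FLRW) metric satisfies the K equation if and only if it is flat.*

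**Theorem 3.** *Let $U$ be a function on a connected open subset of $\mathbb R^3$, and suppose that*

(0.6) $\quad ds^2=-(1+2\epsilon U)dt^2+(1-2\epsilon U)d\mathbf x^2+O(\epsilon^2)$

*is a smooth family with $K_{ab}=O(\epsilon^3)$. Then $\nabla^2U$ is constant.*

In [1] the matter tensor is read off from the metric through Einstein's equations. These theorems therefore hold whatever matter is postulated.

Section 1 finds the condition hidden in (0.1). Sections 2 and 3 prove Theorems 2 and 3. Sections 4 and 5 prove Theorem 1, using three lemmas established in the appendices. Section 6 gives the modified equation.

Two ideas are borrowed. Second order obstructions to linearised solutions are familiar from Fischer and Marsden [8]. The global part of Theorem 1 adapts Bott's vanishing argument for holomorphic foliations [9]; see [10], [11] for invariant subvarieties and [12] for weighted projective spaces. It reduces an elimination problem in seven variables to a study of five self-similar solutions.

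## 1. The K Equation Implies A Third Order Condition

For a symmetric tensor put $\mathcal D(T)_b=\nabla^aT_{ab}-\frac12\nabla_bT^a_a$. The contracted Bianchi identity is $\mathcal D(R_{ab})=0$. Define five covectors, each with free index $b$:

(1.1) $\quad I_1=R_{bfae}\nabla^eR^{af};\quad I_2=R^{ef}\nabla_bR_{ef};\quad I_3=R^{ef}\nabla_eR_{fb};\quad I_4=R_{bf}\nabla^fR;\quad I_5=R\nabla_bR$

Commuting derivatives and using the Bianchi identities gives, for symmetric $h_{ab}$,

(1.2) $\quad \nabla^a\Box h_{ab}=\Box\nabla^ah_{ab}-\tfrac12h_{bf}\nabla^fR-R^{ef}\nabla_eh_{fb}+h^{ef}(\nabla_bR_{ef}-\nabla_eR_{fb})+2R_{bfae}\nabla^eh^{af}$

Take $h_{ab}=R_{ab}$ and use $\Box\nabla_bR=\nabla_b\Box R-I_4$. This gives the first identity below, and the product rule gives the second:

(1.3) $\quad \mathcal D(\Box R_{ab})=2I_1+I_2-2I_3-I_4;\qquad \mathcal D(R_{ac}R^c_b)=-I_2+I_3+\tfrac12I_4$

Hence, for every metric,

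(1.4) $\quad \mathcal D(K_{ab})=2I_1+\tfrac13I_2-\tfrac43I_3-\tfrac23I_4$

The right side must vanish on a solution. It is quadratic in the curvature, so linearisation about flat space misses it.

## 2. Every Isotropic Universe Is Flat

Take $ds^2=dt^2-a(t)^2d\Sigma_3^2$, where $d\Sigma_3^2$ has constant curvature $k$. Put

(2.1) $\quad H=a'/a;\quad x=a''/a;\quad y=H^2+k/a^2;\quad z=x-y$

Then $H'=x-H^2$ and $y'=2Hz$. The Ricci eigenvalues are $R^4_4=3x$ and $R^J_J=x+2y$ (no sum). Define

(2.2) $\quad Q=\tfrac13(2x^2-xy+2y^2);\qquad \ell=\tfrac13(7x-y);\qquad G=Q\ell$

The form $Q$ is positive definite. The two components of (0.1), which are (11.9a/b) of [1], become

(2.3a) $\quad \mathcal E\equiv\tfrac13K^4_4=x''+3Hx'-4H^2z+2x^2=0$

(2.3b) $\quad \mathcal F\equiv\tfrac14\left(K^J_J-\tfrac13K^4_4\right)=Hx'+2H^2z+Q=0$

Differentiation gives the identity

(2.4) $\quad \mathcal F'+2H\mathcal F-H\mathcal E=\ell x'+2Hz(\ell-z)$

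Subtract $H$ times (2.4) from $\ell\mathcal F$. Every solution satisfies

(2.5) $\quad 2H^2z^2+G=0$

Suppose that $(x,y)\ne(0,0)$ on an interval. There $H\neq0$ by (2.3b). Also $z\ne0$ by (2.5), because $G=2x^3$ when $x=y$. Differentiate (2.5), multiply by $H$, and remove $Hx'$ by (2.3b):

(2.6) $\quad 20H^4z^2-2H^2z\,(2xz-2Q-G_x+G_y)+QG_x=0$

Subscripts denote partial derivatives. Multiply by $z^2$ and use (2.5):

(2.7) $\quad 5G^2+Gz\,(2xz-2Q-G_x+G_y)+z^2QG_x=0$

The left side is a homogeneous sextic in $x,y$. It is not the zero polynomial, since it equals $20x^6$ when $x=y$. The ratio $x:y$ therefore takes finitely many values, and by continuity it is constant. By (2.5), $x/H^2$ and $y/H^2$ are then constant.

If $k\ne0$, then $k/a'^2=y/H^2-1$ is constant, so $x=0$. Equation (2.3b) gives $y=3H^2$, while (2.5) gives $y=9H^2$. This is impossible.

If $k=0$, then $y=H^2$ and $x=wH^2$ with $w$ constant. Equations (2.3b) and (2.5) become

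(2.8) $\quad 8w^2-w-4=0;\qquad 14w^3+9w^2-21w+16=0$

The quadratic has discriminant 129, so it is irreducible over $\mathbb Q$. A common root would make it divide the cubic. Gauss's lemma forbids this, since 8 does not divide 14.

Thus $x=y=0$ everywhere, that is, $a''=0$ and $a'^2=-k$. The metric is that of Minkowski or Milne. The converse is immediate, and Theorem 2 is proved.

Condition (2.5) also shows where the Taylor construction stops. The coefficients (13.5b) of [1] have $k=0$ and $x/H^2\approx-0.59$ at the initial instant. The cubic in (2.8) is positive on $[-1,0]$. So no choice of higher coefficients satisfies both components of (0.1) even to first order in time.

## 3. Weak Static Fields Have No Linear Extra Term

For (0.6) put $\sigma=\nabla^2U$. To first order,

(3.1) $\quad R_{ab}=-\epsilon\sigma\delta_{ab};\qquad R_{i4j4}=\epsilon U_{,ij};\qquad \textstyle\sum_kR_{ikjk}=\epsilon(\sigma\delta_{ij}+U_{,ij})$

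where $i,j,k$ are spatial. The order $\epsilon$ part of (0.1) says that $\sigma$ is harmonic. At order $\epsilon^2$ the spatial components of $I_1,I_2,I_3,I_4$ are respectively

(3.2) $\quad 2U_{,ij}\sigma_{,j}+\sigma\sigma_{,i};\qquad 4\sigma\sigma_{,i};\qquad \sigma\sigma_{,i};\qquad 2\sigma\sigma_{,i}$

So (1.4) requires, whatever the second order part of the metric,

(3.3) $\quad 6U_{,ij}\sigma_{,j}+\sigma\sigma_{,i}=0$

Suppose that $\gamma=|\nabla\sigma|>0$ on an open set. Put $n=\nabla\sigma/\gamma$, let a prime denote $n\cdot\nabla$, and define the matrices

(3.4) $\quad M_{ij}=6U_{,ij}+\sigma\delta_{ij};\qquad S_{ij}=n_{i,j};\qquad \Pi=1-nn^{\mathsf T}$

Equation (3.3) and its gradient give the first two of the relations

(3.5) $\quad Mn=0;\qquad M'=\gamma\Pi-MS;\qquad \operatorname{tr}M=9\sigma$

We first show that $n'=0$. By (3.5), $n^{\mathsf T}M'=0$, and so $M'n=0$ by symmetry. Differentiating $Mn=0$ now gives $Mn'=0$. Differentiate this and multiply by $n'^{\mathsf T}$. The result is $0=n'^{\mathsf T}M'n'=\gamma|n'|^2$, as required.

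It follows that $Sn=0$, that $S$ is the symmetric shape operator of the level surfaces of $\sigma$, and that $S'=-S^2$. Let $T$ and $\Delta$ be the sum and product of the principal curvatures. Then

(3.6) $\quad T'=2\Delta-T^2;\qquad \Delta'=-T\Delta;\qquad \gamma'=-\gamma T$

The last equation says that $\sigma$ is harmonic. Differentiating $\operatorname{tr}M=9\sigma$ three times gives, in turn,

(3.7) $\quad \operatorname{tr}MS=-7\gamma;\qquad \operatorname{tr}MS^2=-3\gamma T;\qquad \operatorname{tr}MS^3=\tfrac13\gamma(4\Delta-5T^2)$

But $S^3=TS^2-\Delta S$, so (3.7) implies $4T^2=17\Delta$. Differentiating this gives $T(8T^2-33\Delta)=0$. Together these force $T=\Delta=0$. Then $S=0$, contrary to the first equation of (3.7). Theorem 3 is proved.

For (0.3) we have $\sigma=6k_2+2k_3/r$, so $k_3=0$. More generally, [1] models a galaxy by convolving $\kappa_1/r+\kappa_2r^2+\kappa_3r$ with a mass density. Then $\sigma$ is a constant plus $2\kappa_3$ times the convolution of the density with $1/r$. Hence $\kappa_3=0$ for a bounded body of positive mass and any shape.

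## 4. The Exact Equations Form A Polynomial System

Return to (0.4). Let $k$ be the curvature of the signed metric $\pm d\Sigma^2$, and put

(4.1) $\quad \alpha=N'/N;\quad \beta=r'/r;\quad \kappa=k/r^2;\quad \Theta=\alpha+2\beta;\quad P=\beta^2+2\alpha\beta-\kappa$

The Ricci eigenvalues along $\tau$, along $\rho$ and along the surface are respectively

(4.2) $\quad A=\dfrac{N''}N+2\alpha\beta;\qquad B=\dfrac{N''}N+2\dfrac{r''}r;\qquad C=\dfrac{r''}r+\alpha\beta+\beta^2-\kappa$

Write $D=C+\kappa$, $u=B-A$ and $v=B-C$. Then

(4.3a) $\quad \alpha'=A-\alpha\Theta;\qquad \beta'=D-\beta\Theta;\qquad \kappa'=-2\beta\kappa$

(4.3b) $\quad B=A+2C-2P;\qquad P'=\alpha u+2\beta v$

The tensor $K^a_b$ is diagonal. With $Lf=f''+\Theta f'$, its eigenvalues are

(4.4a) $\quad K_A=LA+2\alpha^2u+\tfrac23A^2$

(4.4b) $\quad K_B=LB-2\alpha^2u-4\beta^2v+\tfrac23B^2$

(4.4c) $\quad K_C=LC+2\beta^2v+\tfrac23C^2$

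The combination $F=\frac12(K_A+2K_C-K_B)$ has lower order. By (4.3),

(4.5a) $\quad F=LP+2\alpha^2u+4\beta^2v+\tfrac13(A^2+2C^2-B^2)$

(4.5b) $\quad LP=\alpha u'+2\beta v'+Au+2Dv$

Regard

(4.6) $\quad (\alpha,\beta,\kappa,A,C,A',C');\qquad \text{weights }(1,1,2,2,2,3,3)$

as coordinates $z_i$ on $\mathbb C^7$, with weights $w_i$. Equations (4.3a) and $K_A=K_C=0$ define a polynomial vector field $X$ that raises weight by one. The function $F$ is a polynomial of weight four. Solutions of the K equation correspond to real trajectories of $X$ on which $F$ vanishes identically. Trajectories are analytic, so these are the real trajectories in

(4.7) $\quad V=\{F=XF=X^2F=\dots=0\}$

Let $E=\sum w_iz_i\,\partial/\partial z_i$ generate the scaling $z_i\mapsto\lambda^{w_i}z_i$, $\lambda\in\mathbb C^*$. A *cone* is an algebraic set preserved by scaling, and a *ray* is the orbit of a non-zero point. A cone is *invariant* if the local flow of $X$ preserves it. The irreducible components and the singular locus of an invariant cone are again invariant cones [13].

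The set $V$ is an invariant cone. It contains the two smooth invariant cones

(4.8) $\quad Z=\{A=C=A'=C'=P=0\};\qquad Y=\{\beta=\kappa=C=C'=0\}$

Trajectories in $Z$ are the Ricci-flat metrics. Trajectories in $Y$ are the products described by (0.5). Theorem 1 therefore follows from

(4.9) $\quad V=Y\cup Z$

## 5. There Are No Other Solutions

Call a ray *self-similar* if $X$ is proportional to $E$ along it. An irreducible invariant cone of dimension one is the closure of such a ray. The following lemmas are proved in Appendices A, B and C.

**Lemma A.** *The self-similar rays in $V$ are those through five points, at which $X=-E$ and $(\alpha,\beta,\kappa)$ takes the values*

(5.1) $\quad p_0:(0,1,1);\qquad p_R:(1,0,0);\qquad p_K:(-\tfrac13,\tfrac23,0);\qquad p_\pm:(2\pm i\sqrt5,\,0,\,0)$

*Moreover, let $x_1,\dots,x_6$ be local coordinates of weight zero centred on $p_0$. Then the functions $\beta^{-1}Xx_i$ and $\beta^{-4}F$ generate the maximal ideal $(x_1,\dots,x_6)$.*

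The first three points lie in $Z$. They represent flat space in polar coordinates, flat space in Rindler coordinates, and a Kasner metric. The points $p_\pm$ lie in $Y$.

**Lemma B.** *Near $p_K$ the set $V$ coincides with $Z$. Near $p_\pm$ it coincides with $Y$.*

**Lemma C.** *An irreducible invariant cone of dimension at least two contains a self-similar ray other than that of $p_R$.*

Suppose that $W$ is an irreducible component of $V$ not contained in $Y\cup Z$. By Lemma A, $\dim W\ge2$. By Lemma B, $W$ contains neither $p_K$ nor $p_\pm$, since otherwise an open part of $W$, and hence all of it, would lie in $Z$ or in $Y$.

The cone $W\cap\{\kappa=0\}$ is invariant by (4.3a). Each of its components has dimension at least $\dim W-1\geq 1$. Its only possible self-similar ray is that of $p_R$. By Lemma C each component has dimension one, and so is the closure of that ray. Consequently

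(5.2) $\quad \dim W=2;\qquad p_R\in W;\qquad \kappa\not\equiv0\ \text{ on } W$

The quotient $(W\setminus0)/\mathbb C^*$ is thus a projective curve. Its normalisation $\Gamma$ is a compact Riemann surface. The field $\alpha^{-1}X$ induces a non-zero meromorphic vector field on $\Gamma$. Let $\omega$ be the dual meromorphic form, so that

(5.3) $\quad \omega=\alpha\,df/Xf$

for every non-constant function $f$ of weight zero. We compute its residues.

*Rays that are not self-similar.* The singular locus of $W$ is an invariant cone of dimension at most one, so $W$ is smooth along such a ray. A trajectory through it gives a non-constant holomorphic map of a disc into $\Gamma$. This map pulls $\omega$ back to the holomorphic form $\alpha\,d\rho$. Hence $\omega$ has no pole there.

*Points over $p_0$, if any.* Let $j\geq1$ be the least order of vanishing of the $x_i$ at such a point. Since $F=0$ on $W$, Lemma A shows that some $\beta^{-1}Xx_i$ vanishes to order at most $j$. So $\beta\,dx_i/Xx_i$ has at most a simple pole. The form $\omega$ is this form multiplied by $\alpha/\beta$, which vanishes at $p_0$. Again $\omega$ has no pole.

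*Points over $p_R$.* By (5.2) at least one exists, and at each of them $f=\kappa/\alpha^2$ vanishes to a finite order $j\ge1$. By (4.3a),

(5.4) $\quad \dfrac{Xf}{\alpha f}=2+\dfrac{2\beta}\alpha-\dfrac{2A}{\alpha^2}$

This equals 2 at $p_R$. So $\omega$ has residue $j/2>0$.

The residues of a meromorphic form on a compact Riemann surface sum to zero. This contradiction proves (4.9).

For an SS metric $\kappa\ne0$, which excludes $Y$. The metric is Ricci-flat, and so is Schwarzschild's by Birkhoff's theorem. Theorem 1 is proved. In particular, the term $k_2r^2$, which passes the test of Section 3, occurs in no exact static SS solution.

## 6. A Neighbouring Equation Keeps The Extra Terms

Consider the tensors

(6.1) $\quad \Box R_{ab}+c_1R_{acbd}R^{cd}+c_2R_{ac}R^c_b+c_3RR_{ab}+(c_4R_{cd}R^{cd}+c_5R^2)g_{ab}$

Each vanishes on Ricci-flat metrics and has the same linearisation about flat space as $K_{ab}$. Applied to the terms multiplying $c_1,c_3,c_4,c_5$, the operator $\mathcal D$ gives respectively $I_3-I_1$, $I_4-\frac12I_5$, $-2I_2$ and $-2I_5$. With (1.3), the total is

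(6.2) $\quad (2-c_1)I_1+(1-c_2-2c_4)I_2+(c_1+c_2-2)I_3+(\tfrac12c_2+c_3-1)I_4-(\tfrac12c_3+2c_5)I_5$

The five covectors are linearly independent. To see this, take a metric (0.4) at a point where $\alpha=\beta=0$. There $A,B,C,A',C'$ are arbitrary, $B'=A'+2C'$, and the $\rho$ components are

(6.3) $\quad I_1=AA'+(B-A)C';\quad I_2=AA'+BB'+2CC';\quad I_4=2I_3=2BB';\quad I_5=2(A+B+2C)B'$

The monomials $CA'$, $CC'$ and $AA'$ exclude $I_5$, $I_2$ and $I_1$, in turn, from any linear relation. The remaining candidate, $I_4-2I_3$, equals $2\alpha u^2+4\beta v^2$ at a general point, and so is not zero.

Exactly one member of (6.1) therefore satisfies a Bianchi identity:

(6.4) $\quad \tilde K_{ab}=\Box R_{ab}+2R_{acbd}R^{cd}+RR_{ab}+\left(\tfrac12R_{cd}R^{cd}-\tfrac14R^2\right)g_{ab}$

This tensor is not new. It is the trace-reversed field tensor of the quadratic Lagrangian $R_{ab}R^{ab}-\frac12R^2$; compare [4]. We record it because both constructions of [1] succeed for it.

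*The extra terms.* For the metrics (0.4), the equations $\tilde K_A=\tilde K_C=0$ again define a polynomial vector field in the variables (4.6). The Bianchi identity gives $\tilde F'=-2\Theta\tilde F$ along its trajectories, so it suffices to impose $\tilde F=0$ at one radius.

The metric (0.6) with the potential (0.3) has $\tilde K_{ab}=O(\epsilon^2)$. Write it in the form (0.4) and take its data at one radius. Since $\partial\tilde F/\partial A'=2\beta\ne0$, a change of order $\epsilon^2$ in $A'$ makes $\tilde F=0$. By Gronwall's inequality, the resulting exact solution agrees with (0.6) up to $O(\epsilon^2)$ on any compact range of positive radii. This holds for all $k_1,k_2,k_3$.

*Accelerated expansion.* For an FLRW metric, $\tilde F=\frac12(3\tilde K^J_J-\tilde K^4_4)$ equals $6Hx'$ plus a polynomial in $H,x,y$. Where $H\ne0$, the condition $\tilde F=0$ is a regular third order equation for $a$. The Bianchi identity reads $\tilde F'=3H(\tilde K^4_4-\tilde K^J_J)$, so both components then vanish. There is thus an exact local solution for every spatial curvature, every non-zero Hubble constant and every present acceleration.

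## Appendix A- The Self-Similar Solutions

### A1. The Algebraic Equations

Suppose that $X=-cE$ at a non-zero point of $V$. After scaling, $c=0$ or $c=1$. Put $s=\Theta-c$ and $m=2c(2c-s)$. Then $A'=-2cA$, $C'=-2cC$, and (4.3) gives

(A1.1) $\quad A=\alpha s;\qquad C=\beta s-\kappa;\qquad B=\alpha^2+2\beta^2-c\Theta;\qquad \kappa(\beta-c)=0$

For a polynomial $f$ of weight two, $Xf=-2cf$ and $X^2f=6c^2f$ at this point. So $L$ is replaced by multiplication by $m$ in (4.4) and (4.5a). The trace equation $K_A+K_B+2K_C=0$ becomes

(A1.2) $\quad m(A+B+2C)+\tfrac23(A^2+B^2+2C^2)=0$

### A2. The Case $\kappa\ne0$

Here $\beta=c$. If $c=0$, then $K_C=\frac23\kappa^2\neq0$. So $\beta=c=1$, and

(A2.1) $\quad A=\alpha^2+\alpha;\qquad B=\alpha^2-\alpha;\qquad m=2(1-\alpha)$

The equations $K_A=0$ and $K_C=0$ read

(A2.2) $\quad \alpha(\alpha^3-7\alpha^2+\alpha+3)=0;\qquad C^2-3\alpha C+3\alpha(\alpha-1)=0$

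Removing $C^2$ from (A1.2) gives

(A2.3) $\quad 3C=-\alpha(\alpha^3-3\alpha^2+\alpha+3)$

If $\alpha\ne0$, the cubic in (A2.2) vanishes. Then $3C=-4\alpha^3$, and the second equation of (A2.2) becomes

(A2.4) $\quad 16\alpha^5+36\alpha^3+27\alpha-27=0$

The cubic is monic with no rational root, so it would divide this quintic over $\mathbb Z$. That is impossible, because the quintic has degree one modulo 2. Hence $\alpha=C=0$, which gives $p_0$.

This also proves the second statement of Lemma A. On the slice $\beta=1$ put $c=-X\beta$. The functions $Xx_i$ generate the same ideal as the components of $X+cE$. Work in the local ring at $p_0$, modulo this ideal and $F$. Equations (A1.1) and (A1.2) hold there. Since $\kappa$ is a unit, $c=1$, and (A2.2) and (A2.3) follow. The cubic in (A2.2) is a unit, so $\alpha=0$ and then $C=0$. Finally $A=A'=C'=0$ and $\kappa=1$. The quotient ring is $\mathbb C$, as claimed.

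### A3. The Case $\kappa=0$, $\alpha\beta(\alpha-\beta)=0$

If $\beta=0$, then $\alpha\ne0$ and

(A3.1) $\quad K_A=\tfrac23\alpha(\alpha-c)(\alpha^2-4c\alpha+9c^2)$

This forces $c=1$ and gives $p_R$ and $p_\pm$.

Now let $\beta\neq0$, with $\alpha=0$ or $\alpha=\beta$. If $c=0$, then $K_C=\frac23C^2\ne0$. If $c=1$, then

(A3.2a) $\quad \alpha=0:\quad K_C=\tfrac23\beta(4\beta^3-19\beta^2+25\beta-9);\qquad F=\tfrac43\beta^2(\beta^2-6\beta+4)$

(A3.2b) $\quad \alpha=\beta:\quad K_C=\tfrac23\beta(9\beta^3-39\beta^2+37\beta-9);\qquad F=2\beta^2(3\beta^2-15\beta+8)$

Both quadratics are irreducible over $\mathbb Q$. Neither divides the accompanying cubic, because neither 4 nor 8 divides 9. There are no solutions.

### A4. The Case $\kappa=0$, $\alpha\beta(\alpha-\beta)\ne0$

The equations $K_A=K_C=0$ say that $\alpha$ and $\beta$ are distinct roots of

(A4.1) $\quad 2st^2-(2B+\tfrac23s^2)t-ms=0$

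If $s=0$, then $B=0$. So $\alpha+2\beta=c$ and $\alpha^2+2\beta^2=c^2$, which gives $p_K$.

If $s\ne0$, the product of the roots is $\alpha\beta=-m/2$. So $c=1$ and $\alpha\beta=s-2$. Their sum gives $s(\alpha+\beta)-B=s^2/3$, and the left side equals $3\alpha\beta+\beta$ by (A1.1). Therefore

(A4.2) $\quad 3\beta=s^2-9s+18;\qquad 3\alpha=-2s^2+21s-33;\qquad 3B=-s(s^2-11s+15)$

The trace equation is now $B^2+(s^2-3s+6)B+2s(s+1)(3-s)=0$. Substituting (A4.2) into $\alpha\beta=s-2$ and into the trace equation gives

(A4.3a) $\quad f_4\equiv2s^4-39s^3+258s^2-666s+576=0$

(A4.3b) $\quad f_5\equiv s^5-25s^4+193s^3-510s^2+594s-216=0$

Put $f_3=s^3+4s+1$. Modulo 5,

(A4.4) $\quad f_5=3(s+2)f_4+3f_3;\qquad 3f_4=(s+3)f_3+4s$

Since $f_3(0)=1$, the polynomials $f_4$ and $f_5$ are coprime modulo 5. As $f_5$ is monic, they are coprime over $\mathbb Q$. There are no further solutions, and Lemma A is proved.

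## Appendix B- Rigidity At Three Of The Points

### B1. A Second Order Criterion

Let $\Phi=(F,XF,\dots,X^nF)$, with $n$ so large that its entries generate the ideal of all the $X^jF$. For a holomorphic curve of initial data, $\Phi=O(\epsilon^j)$ holds exactly when $F=O(\epsilon^j)$ along the resulting trajectories.

Let $\mathcal S\subset V$ be a complex submanifold, let $p\in\mathcal S$, and let $\xi\notin T_p\mathcal S$ be a constant vector. Suppose that:

1. $d\Phi(\xi)=0$ at every point of $\mathcal S$;
2. $\ker d\Phi_p=T_p\mathcal S\oplus\mathbb C\xi$;
3. there is no $\nu_0$ with $\Phi(p+\epsilon\xi+\epsilon^2\nu_0)=O(\epsilon^3)$.

*Then $V=\mathcal S$ near $p$.*

To prove this, choose a complement $\mathcal N$ of $\ker d\Phi_p$. A point near $p$ has the form $q+\epsilon\xi+\nu$ with $q\in\mathcal S$ and $\nu\in\mathcal N$. If it lies in $V$, then

(B1.1) $\quad 0=d\Phi_q(\nu)+\tfrac12\epsilon^2d^2\Phi_q(\xi,\xi)+O(|\epsilon||\nu|+|\nu|^2+|\epsilon|^3)$

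The map $d\Phi_q$ is uniformly injective on $\mathcal N$, so $\nu=O(\epsilon^2)$. Points of $V\setminus\mathcal S$ tending to $p$ would therefore have $\epsilon\ne0$. A limit point $\nu_0$ of their values of $\nu/\epsilon^2$ would violate condition 3.

### B2. The Kasner Point

Take $\mathcal S=Z$ and $\xi=\partial_A+\partial_C-\partial_\kappa$. Along any trajectory in $Z$, this initial variation gives $A,B,C,P=\epsilon+O(\epsilon^2)$, by (4.3b) and (4.4). So $F=O(\epsilon^2)$, which is condition 1.

The trajectory through $p_K$ has $\alpha=-1/(3\rho)$ and $\beta=2/(3\rho)$. Put $\delta=3\rho\,d/d\rho$, so that $L=\delta^2/(9\rho^2)$. The linearisations of $K_B-K_A=0$, $K_B-K_C=0$ and $F=0$ are

(B2.1) $\quad \delta^2u=4u+16v;\qquad \delta^2v=2u+24v;\qquad (\delta-2)u-4(\delta+4)v=0$

Eliminating $u$ by the middle equation gives

(B2.2) $\quad (\delta^4-28\delta^2+64)v=0;\qquad (\delta^3-2\delta^2-32\delta+16)v=0$

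These polynomials are coprime: up to constant factors, Euclid's algorithm leaves the remainders $\delta^2+6\delta+4$, $\delta+4$ and $1$. So $u=v=0$ to first order. By (4.3b) the variations of $A,B,C,P$ are then equal and constant. This is condition 2.

For condition 3, take a curve tangent to $\xi$. The $\epsilon^2$ coefficients of $u$ and $v$ obey the first two equations of (B2.1) unchanged. The term $\frac13(A^2+2C^2-B^2)$ in $F$ contributes $\frac23\epsilon^2$, so the third equation acquires the right side $6\rho^2$. Thus (B2.2) holds with right sides $0$ and $12\rho^2$. The quartic operator must then annihilate $\rho^2$. But it multiplies $\rho^2$ by $6^4-28\cdot6^2+64=352$. Condition 3 holds.

### B3. The Two Complex Points

Take $\mathcal S=Y$ and $\xi=\partial_\kappa-\partial_C$. We have $u=2D-4\alpha\beta-2\beta^2$, and (4.5) can be written

(B3.1) $\quad F=\alpha u'+(\tfrac13A+2\alpha^2)u+2\beta v'+2(D+2\beta^2)v+\tfrac23C^2-\tfrac13u^2$

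Along any trajectory in $Y$, the variation $\xi$ gives $\kappa=\epsilon$, $C=-\epsilon$ and $\beta=D=0$ to first order. So $F=O(\epsilon^2)$, which is condition 1.

The trajectory through $p_\pm$ has $\alpha=a/\rho$ and $A=v=a(a-1)/\rho^2$, where $a=2\pm i\sqrt5$. Put $n=\rho\,d/d\rho$, and write a general first variation of $\beta$ as $b/\rho$. The variation of $\kappa$ is constant. Those of $D$ and $u$ are $\rho^{-2}(n-1+a)b$ and $2\rho^{-2}(n-1-a)b$. The linearised equations $K_C=0$ and $F=0$ become $\chi(n)b=0$ and $\psi(n)b=0$, where

(B3.2a) $\quad \chi(n)=(n-2)(n-3+a)(n-1+a)$

(B3.2b) $\quad \psi(n)=\tfrac23a\left[3n^2+(7a-13)n-4(a-1)(a+4)\right]$

At the roots of $\chi$,

(B3.3) $\quad \psi(2)=\tfrac12\psi(3-a)=-\tfrac43a(a-1)(2a+1);\qquad \psi(1-a)=-\tfrac43a(a-1)(4a+3)$

None of these vanishes, since $a$ is not real. So $b=0$, and the variations of $C$ and $\kappa$ are opposite constants. This is condition 2.

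For a curve tangent to $\xi$, write $\beta=\epsilon^2b/\rho+O(\epsilon^3)$. Then $\kappa'=O(\epsilon^3)$. The term $\frac23C^2$ occurs in both $K_C$ and $F$, so

(B3.4) $\quad \chi(n)b=\psi(n)b=-\tfrac23\rho^4$

The two operators commute, so this requires $\psi(4)=\chi(4)$. However,

(B3.5) $\quad \psi(4)-\chi(4)=-\tfrac23(a-1)(a-3)(4a+3)\ne0$

Condition 3 holds, and Lemma B is proved.

## Appendix C- The Vanishing Argument

### C1. A Form Near The Rindler Point

Put $X_*=X+\alpha E$. Call a smooth $(1,0)$-form $\eta$ *adapted* if it is invariant under scaling and satisfies $\eta(E)=1$ and $\eta(X_*)=0$. We first construct an adapted form near the ray of $p_R$.

Use $\alpha$ and six weight zero functions $x_i$, centred on $p_R$, as coordinates. Then

(C1.1) $\quad E=\alpha\partial_\alpha;\qquad \alpha^{-1}X_*=h(x)E+\textstyle\sum_iX_i(x)\,\partial/\partial x_i;\qquad h(0)=0$

We claim that $h$ belongs to the ideal $(X_1,\dots,X_6)$ of the local ring. Work modulo this ideal, at $\alpha=1$. The equations (A1.1) and $K_A=K_C=0$ hold with $c=1-h$. Since $\beta-c$ is a unit, $\kappa=0$. The maximal ideal $\mathfrak m$ of the quotient is thus generated by $\beta$ and $h$.

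We have $s=2\beta+h$. Also $m=4$ modulo $\mathfrak m$, and $B=h-2\beta$ modulo $\mathfrak m^2$. Hence

(C1.2) $\quad 0=K_A=4h \pmod{\mathfrak m^2};\qquad 0=K_C=4\beta(2\beta+h)\pmod{\mathfrak m^3}$

By Nakayama's lemma, the first equation gives $\mathfrak m=(\beta)$ and $h\in(\beta^2)$. The second then gives $\beta^2\in(\beta^3)$, so $\beta^2=0$. Therefore $h=0$ in the quotient, as claimed.

Write $h=\sum b_i(x)X_i$. The form $d\alpha/\alpha-\sum b_i\,dx_i$ is adapted.

### C2. The Global Contradiction

Let $W$ be an irreducible invariant cone of dimension $d+1\ge2$. Suppose that it has no self-similar ray, except possibly that of $p_R$.

Put $\mu=\left(\sum|z_i|^{12/w_i}\right)^{1/12}$. The Hermitian metric $\sum\mu^{-2w_i}|dz_i|^2$ on $\mathbb C^7\setminus0$ is smooth and invariant under scaling. Cover $\mathbb C^7\setminus0$ by three scale-invariant open sets, and choose a form on each:

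- Where $E$ and $X_*$ are independent, take $\langle\,\cdot\,,E^\perp\rangle/|E^\perp|^2$, with $E^\perp$ the part of $E$ orthogonal to $X_*$.
- Near the ray of $p_R$, take the form of C1.
- Outside $W$, take $\langle\,\cdot\,,E\rangle/|E|^2$.

An invariant partition of unity is obtained by choosing one on the compact set $\mu=1$ and averaging over the unit circle. Patching gives a smooth invariant $(1,0)$-form $\eta$ with

(C2.1) $\quad \eta(E)=1\ \text{ everywhere};\qquad \eta(X_*)=0\ \text{ on } W\setminus0$

The fields $E$ and $X_*$ are holomorphic and tangent to $W$. Applying $\bar\partial$ to (C2.1) on the smooth part of $W$ shows that both annihilate the restriction of $\bar\partial\eta$. They are independent on a dense subset. This restriction therefore has rank at most $d-1$, and

(C2.2) $\quad (\bar\partial\eta)^d=0\ \text{ on the smooth part of } W$

Define $\pi:\mathbb C^7\to\mathbb C^7$ by $\pi(\zeta)_i=\zeta_i^{w_i}$. This finite map carries ordinary scaling to weighted scaling. The form $\pi^*\eta-\partial\log|\zeta|^2$ is invariant under ordinary scaling and annihilates its generator. It therefore descends to a smooth $(1,0)$-form $\phi$ on $\mathbb P^6$.

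Thus $\pi^*\bar\partial\eta$ descends to $\Omega+\bar\partial\phi$, where $\Omega=\bar\partial\partial\log|\zeta|^2$ is a non-zero multiple of the Fubini–Study form. Let $W'\subset\mathbb P^6$ be a $d$-dimensional component of the projectivisation of $\pi^{-1}W$.

Stokes' theorem for analytic varieties says that the integral of an exact smooth form over a compact analytic subvariety vanishes [14, Chapter 0, §2]. On $W'$, the difference $(\Omega+\bar\partial\phi)^d-\Omega^d$ is $\bar\partial$ of a form of type $(d,d-1)$, and hence is the exterior derivative of that form. So

(C2.3) $\quad \displaystyle\int_{W'}(\Omega+\bar\partial\phi)^d=\int_{W'}\Omega^d\ne0$

The left side vanishes by (C2.2). This contradiction proves Lemma C.

## 7. Conclusions

The K equation carries a third order condition, (1.4), which its linear approximation cannot detect.

Its solutions of the form (0.4) are now known completely. They are the Ricci-flat metrics and the products (0.5). The products include exact universes that are not Ricci-flat, but these expand or contract in one direction only.

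The exact static SS field is Schwarzschild's and contains neither extra term. The linear term is also excluded, at second order, for weak static fields of any shape.

The only isotropic universes are flat. The approximate cosmologies of [1] with non-zero space-time curvature do not extend to solutions.

Among the equations (6.1), only the quadratic gravity equation (6.4) satisfies a Bianchi identity. It admits both extra terms and accelerated expansion.

We have not shown that (6.4) follows from the hierarchy of constraints. Nor have we classified the SS solutions of (0.1) that depend on both time and radius.
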